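\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Tt}{\mathbb T}
\newcommand{\KU}{\mathbb{KU}}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ot}{\otimes}
\newcommand{\ul}{\underline}

\begin{document}

\title[Categorification of multiplicative structures]{Categorification of Multiplicative Structures on the Twisted Equivariant K-theory of Finite Groups}
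\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a finite group $K$. Galindo, Guti\'errez and Uribe attached a fusion ring to each element of a group $MS_G(K)$ of multiplicative structures. They showed that the structures coming from monoidal categories of equivariant bundles form the image of a homomorphism $\phi$, and described its cokernel. We study categorification by arbitrary fusion categories. When $[K:K^g]\geq 3|G|^3$ for all $g\neq1$, we prove that every fusion category with one of these fusion rings is a category of equivariant bundles, and we classify these categories. For all $G$ and $K$ we deduce that a multiplicative structure lies in the image of $\phi$ if and only if an explicit stabilization of its ring is categorifiable. The stabilization cannot be omitted.

We obtain non-categorifiable rings for every nontrivial $G$, and also for groups acting on themselves by conjugation. We also find Twisted Drinfeld Doubles whose fusion rules are not those of any Hopf algebra.
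\end{abstract}

\maketitle

\section*{Introduction}

This work concerns the question of which ring structures on twisted equivariant K-theory are Grothendieck rings of fusion categories. Let $G$ be a finite group acting by automorphisms on a finite group $K$, and put $\Gamma=K\rtimes G$. In \cite{GGU}, Galindo, Guti\'errez and Uribe defined a group $MS_G(K)$ of multiplicative structures, each element $m$ of which determines a fusion ring $\KU_G(K;m)$. They also constructed a fusion category $Bun_G(\KK)$ of equivariant bundles for each 3-cocycle $\KK$ of a double complex $A^{*,*}$. Passing to Grothendieck rings gives a homomorphism
$$\phi:H^3(\Tot(A^{*,*}))\to MS_G(K),$$
whose kernel and cokernel are described in \cite[Theorem 5.8]{GGU} by the cohomology of the $G$-invariant cochains of $K$.

That theorem decides whether $m$ comes from a category of the particular form $Bun_G(\KK)$. The introduction of \cite{GGU} interprets the remaining structures as impossible to categorify. Other fusion categories have to be ruled out for this, and they do occur: the fusion ring of the Drinfeld double of $\mathfrak S_3$ has a categorification which is not even group-theoretical \cite{Nik,GNN}. No example with $\phi$ not surjective is given in \cite{GGU}.

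We remove the restriction on the categories in three steps. First, we assume that $[K:K^g]\geq3|G|^3$ for all $g\neq1$, and we show that \emph{every} fusion category with Grothendieck ring $\KU_G(K;m)$ is equivalent to some $Bun_G(\KK)$. As $m$ varies, these categories are classified by the orbits on $H^3(\Tot(A^{*,*}))$ of the automorphisms of $\Gamma$ which preserve $G$ (Theorem \ref{thm:rigid}). No braiding, unitarity or fiber functor is assumed.

Second, we drop all hypotheses on the action. We give explicit finite groups $P$ and $F$, depending only on $G$, such that for every $K$ and every $m$
$$m\in\mathrm{im}(\phi)\iff \KU_{G\times P}(K\times F;m)\text{ is categorifiable}$$
(Theorem \ref{thm:stable}). The cokernel of $\phi$ is thus the complete obstruction to stable categorification by arbitrary fusion categories.

Third, we show that the statement without stabilization is false. There is a structure outside the image of $\phi$ whose ring is the representation ring of a finite group, and which stays categorifiable if only one of $P$ and $F$ is used (Proposition \ref{prop:sharp}).

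The closest earlier rigidity results that we know are the following. Naidu and Rowell proved that a fusion category with the fusion rules of a dihedral group is group-theoretical, and asked which other groups have this property \cite[Theorem 4.2 and Question 4.6]{NR}. Corollary \ref{cor:rep} provides such groups with an arbitrary prescribed quotient. Izumi \cite{Izumi} showed that the group-subgroup subfactors of Frobenius groups, and of many multiply transitive groups, are determined by their principal graphs. In his setting an algebra object is part of the data, whereas we have to extract one from the fusion rules. To recover $\Gamma$ from its double cosets we use a separability theorem of Ponomarenko \cite{Pon}, which extends work of Muzychuk and Ponomarenko \cite{MP}.

Our examples also correct two assertions of \cite{GGU}, to whose arXiv version all our citations refer. It is claimed in \cite[Section 6.2]{GGU} that $\phi$ is surjective when $G$ acts on itself by conjugation, and in \cite[Corollary 7.3]{GGU} that every Twisted Drinfeld Double is quasi-isomorphic to a Hopf algebra. Propositions \ref{prop:adjoint} and \ref{prop:hopf} are counterexamples. Our proofs do not use those parts of \cite{GGU}.

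Section \ref{sec:prelim} fixes the notation and collects the results that we quote. Section \ref{sec:rigid} contains the classification theorem, and Section \ref{sec:stable} the stable categorification theorem. The examples are in Section \ref{sec:examples}, and the application to Hopf algebras is in the appendix.

\section{Preliminaries}\label{sec:prelim}

Fusion categories are defined over $\C$. Throughout, $G$ is a finite group of order $n>1$ acting on a finite group $K$. We write $G_x$ for the stabilizer of $x$, $K^g$ for the subgroup fixed by $g$, and $\widehat H=\Hom(H,\Tt)$, where $\Tt$ is the circle group. The sum of the elements of a subset $S$ of a group is denoted by $\ul S$.

\subsection{Multiplicative structures}\label{sub:ms}
We follow \cite[Sections 1 and 5]{GGU}. For $p\geq0$ and $q\geq1$, let $A^{p,q}$ be the group of normalized maps $G^p\times K^q\to\Tt$, with the two bar differentials $\delta_G$ and $\delta_K$. A \emph{multiplicative structure} is a pair $(\alpha,\beta)\in A^{2,1}\times A^{1,2}$ such that
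$$\delta_G\alpha=1,\qquad \delta_G\beta\cdot\delta_K\alpha=1,\qquad \delta_K\beta=\delta_G\theta\ \text{ for some }\theta\in A^{0,3}.$$
Two such pairs are equivalent if $\alpha'/\alpha=\delta_G\chi$ and $\beta/\beta'=\delta_K\chi\cdot\delta_G\kappa$ for some $\chi\in A^{1,1}$ and $\kappa\in A^{0,2}$. The classes $[\alpha\oplus\beta]$ form the group $MS_G(K)$, which we write additively. If also $\delta_K\theta=1$, then $\KK=(\alpha,\beta,\theta)$ is a 3-cocycle of $\Tot(A^{*,*})$, and $\phi[\KK]=[\alpha\oplus\beta]$. These constructions are compatible with pullback in $G$ and in $K$.

Put $\alpha_x=\alpha[\,\cdot\,|\,\cdot\,||x]$ on $G_x$, and $\beta_{x,y}=\beta[\,\cdot\,||x|y]$ on $G_x\cap G_y$. By Shapiro's lemma, the first equivariant cohomology group of a $G$-set consists of the invariant families of characters of its stabilizers. So the existence of $\theta$ means that
\begin{equation}\label{eq:assoc}
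\beta_{x,y}\,\beta_{xy,z}=\beta_{y,z}\,\beta_{x,yz}\quad\text{on }G_x\cap G_y\cap G_z.
\end{equation}
In particular, a normalized invariant family of characters $\beta_{x,y}$ satisfying \eqref{eq:assoc} defines a class $[1\oplus\beta]$. This class vanishes if and only if $\beta_{x,y}=\chi_x\chi_y/\chi_{xy}$ for an invariant family $\chi_x\in\widehat{G_x}$.

\subsection{The fusion ring}\label{sub:ring}
An $\alpha$-twisted bundle is a finite dimensional space $E=\bigoplus_{x\in K}E_x$ with linear isomorphisms $g:E_x\to E_{g(x)}$ such that $g(hv)=\alpha[g|h||x](gh)v$ for $v\in E_x$. A simple bundle is supported on one orbit and is determined by its fiber at a point $x$, which is an irreducible $\alpha_x$-projective representation of $G_x$.

Characters of $\alpha_x$-projective representations will be called $\alpha_x$-characters. An element $h\in G$ \emph{transports} an $\alpha_x$-character $V$ of $H\subset G_x$ to the $\alpha_{h(x)}$-character
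$$hgh^{-1}\mapsto\alpha[hgh^{-1}|h||x]\,\alpha[h|g||x]^{-1}\,V(g)$$
of $hHh^{-1}$. This is how the fibers of a bundle at $x$ and $h(x)$ are related.

The product of two bundles is their tensor product, graded by the multiplication of $K$, with the action on $E_x\ot E'_y$ multiplied by $\beta[g||x|y]$. On fibers it is given by the operation $(V,V')\mapsto\beta_{x,y}VV'$, which commutes with transport. We denote the resulting Grothendieck ring by $\KU_G(K;m)$, where $m=[\alpha\oplus\beta]$.

For $g\in G$, let $\mathcal A_g$ be the twisted group algebra of $K^g$, with $e_xe_y=\beta_{x,y}(g)e_{xy}$. The maps
$$\ch_g:\KU_G(K;m)\to\mathcal A_g,\qquad E\mapsto\sum_{x\in K^g}\mathrm{tr}(g|E_x)\,e_x$$
are jointly injective ring homomorphisms. With the simple bundles as basis, $\KU_G(K;m)$ is a fusion ring. Its duality is induced by the antilinear maps $e_x\mapsto e_x^{-1}$, and its Frobenius--Perron dimension is the dimension of the total space.

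Isomorphisms of fusion rings are always required to preserve the bases. An isomorphism between two of our rings \emph{preserves supports} if it does not change the supporting orbit of any simple bundle. Equivalent structures give rings which are isomorphic in this stronger sense. A fusion ring is \emph{categorifiable} if it is isomorphic to the Grothendieck ring of a fusion category.

The bundles supported at $1$ form the representation ring $R(G)$. Call $x$ \emph{regular} if $G_x=1$. The orbit of a regular element supports a unique simple bundle $X_x$. It has dimension $n$, and
$$VX_x=X_xV=(\dim V)X_x\qquad\text{for }V\in R(G).$$
All the other simple bundles have dimension less than $n$.

For an orbit $O$, put $\rho_O=\sum(\dim Z)Z$, where $Z$ runs over the simple bundles supported on $O$. Then $\ch_1(\rho_O)=n\ul O$, and $\ch_g(\rho_O)=0$ for $g\neq1$. Hence, if $\ul O\,\ul{O'}=\sum c_{OO'}^{O''}\ul{O''}$ in $\Z K$, then
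\begin{equation}\label{eq:rho}
\rho_O\,\rho_{O'}=n\sum_{O''}c_{OO'}^{O''}\,\rho_{O''}.
\end{equation}

\subsection{Categories of bimodules}\label{sub:bimod}
We use the Morita theory of \cite{Ost} and \cite[Chapter 7]{EGNO}, and write $\dim$ for Frobenius--Perron dimensions. Let $Q$ be a separable algebra in a fusion category $\CC$ with $\Hom(\mathbf 1,Q)=\C$. The $Q$-bimodules form a fusion category $\DD={}_Q\CC_Q$, in which a bimodule $M$ has dimension $\dim M/\dim Q$. The object $B=Q\ot Q$ is a separable algebra in $\DD$, and $Z\mapsto Q\ot Z\ot Q$ is a tensor equivalence $\CC\to{}_B\DD_B$.

The group $H^3(\Tot(A^{*,*}))$ is the kernel of the restriction $H^3(\Gamma,\Tt)\to H^3(G,\Tt)$ \cite[Lemma 1.9]{GGU}. The class of $\KK=(\alpha,\beta,\theta)$ is represented by
\begin{equation}\label{eq:AW}
\omega\big((x,g),(y,h),(z,l)\big)=\theta[x|g(y)|gh(z)]\ \beta[g||y|h(z)]\ \alpha[g|h||z].
\end{equation}
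The $\alpha$-twisted bundles, with the associator $\theta^{-1}$, form the fusion category $Bun_G(\KK)$. We likewise give $\Vect_\Gamma^\omega$ the associator $\omega^{-1}$.

\begin{lemma}\label{lem:crossed}
Let $B$ be a twisted group algebra of $G$ in $\Vect_\Gamma^\omega$. The category of $B$-bimodules is tensor equivalent to $Bun_G(\KK)$, and bimodules graded on $O\times G$ correspond to bundles supported on $O$. Conversely, the bimodules over the function algebra $\C^G\in\Rep(G)\subset Bun_G(\KK)$ form the category $\Vect_\Gamma^\omega$, and those lying in $\Rep(G)$ correspond to the subgroup $G$.
\end{lemma}

\begin{proof}
The pair $(\alpha,\beta)$ defines an action of $G$ on $\Vect_K^\theta$. Its equivariantization is $Bun_G(\KK)$, and by \eqref{eq:AW} its crossed product is $\Vect_\Gamma^\omega$. For $B=\C G$ the lemma is the duality between equivariantizations and crossed products \cite{Tam,Nik}, which sends a bimodule to its $K$-graded part. Any other $B$ is $\C_\psi G$ for a 2-cocycle $\psi$. It is the image of $\C G$ under the autoequivalence of $\Vect_\Gamma^\omega$ defined by the inflation of $\psi$ to $\Gamma$.
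\end{proof}

\subsection{Association schemes}
An association scheme on a set $\Omega$ is a coloring of $\Omega\times\Omega$. For a subgroup $G'\subset\Gamma'$ we color a pair $(aG',bG')$ of points of $\Gamma'/G'$ by the double coset $G'a^{-1}bG'$. The intersection numbers of this scheme are the structure constants of the elements $\ul D/|G'|$, where $D$ runs over the double cosets. The \emph{indistinguishing number} of a scheme is the maximum, over points $a\neq b$, of the number of points $x$ for which $(x,a)$ and $(x,b)$ have the same color.

\begin{theorem}[Ponomarenko {\cite[Theorems 4.1 and 5.1]{Pon}}]\label{thm:pon}
Consider a scheme on $\Omega$ with maximal valency $k$ and indistinguishing number $c$, and suppose that $|\Omega|>3c(k-1)k$. Then every bijection from its colors to the colors of another scheme which preserves the intersection numbers is induced by a bijection of the points.
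\end{theorem}

\section{Fusion categories with prescribed K-theory ring}\label{sec:rigid}

In this section we assume that
\begin{equation}\label{eq:hyp}
[K:K^g]\geq3n^3\qquad\text{for all }g\in G\setminus\{1\}.
\end{equation}

\subsection{Generic elements}
Put $c=\sum_{g\neq1}|K^g|$, so that $c\leq(n-1)|K|/(3n^3)$. At most $c$ elements of $K$ are not regular. Fix a regular element $y$. Call $x\in K$ \emph{good} if $x$ is regular and the $n$ elements $x\,g(y)$, for $g\in G$, lie in distinct regular orbits. Let $U$ be the set of $x$ such that both $x$ and $x^{-1}$ are good.

\begin{lemma}\label{lem:count}
If $a\neq b$, there are at most $c$ elements $x$ such that $xa$ and $xb$ lie in the same orbit. Moreover $|U|>|K|/2$, and hence $UU=K$.
\end{lemma}

\begin{proof}
If $xb=g(xa)$, then $g\neq1$ and $g(x)^{-1}x=g(a)b^{-1}$. For fixed $g$, the solutions of this equation form a coset of $K^g$ or the empty set. This proves the first claim. It follows that at most $c+nc+\binom n2c$ elements are not good. Therefore
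$$|K\setminus U|\leq(n^2+n+2)c\leq\frac{n^3+n-2}{3n^3}\,|K|<\frac{|K|}2.\qedhere$$
\end{proof}

\subsection{The pointed dual category}
Let $\CC$ be a fusion category whose Grothendieck ring is identified with $\KU_G(K;m)$. We use the notation of Section \ref{sub:ring} for its simple objects, and speak of their supports. The objects supported at $1$ form a fusion subcategory $\BB$. Tensoring with objects of $\BB$ does not change supports.

Put $Y=X_y$. Its multiples form a $\BB$-module category of rank one. Let $Q$ be the internal endomorphism algebra of $Y$ in $\BB$, that is, the part of $Y\ot Y^*$ supported at $1$. The algebra $Q$ is separable, its class is the regular representation $\rho_{\{1\}}$, and $\BB_Q$ has rank one. The object $Y$ is a left $Q$-module. Every simple $Q$-module or $Q$-bimodule in $\CC$ is supported on a single orbit.

\begin{proposition}\label{prop:pointed}
The fusion category $\DD={}_Q\CC_Q$ is pointed.
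\end{proposition}

\begin{proof}
Consider the functor $T=-\ot_QY$ from right $Q$-modules to $\CC$. It is faithful, because $Q$ is a direct summand of the bimodule $Y\ot Y^*$ and so $M$ is naturally a summand of $T(M)\ot Y^*$.

Let $x$ be good and put $X=X_x$. The products $h(x)\,g(y)$ are pairwise distinct and fill $n$ regular orbits. So $X\ot Y=Z_1\oplus\dots\oplus Z_n$, where the $Z_i$ are distinct simple objects with regular support. The functor $T$ gives an injective algebra homomorphism
$$\End_Q(X\ot Q)\to\End(X\ot Y)\cong\C^n.$$
Its source is $\Hom(X,X\ot Q)$, which has dimension $n$, so it is an isomorphism. Hence $X\ot Q$ is a sum of $n$ non-isomorphic simple modules $M_1,\dots,M_n$, with $T(M_i)=Z_i$. Since $X\ot Q\cong X^{\oplus n}$ in $\CC$, each $M_i$ has underlying object $X$. Every simple right module supported on $Gx$ is a summand of $X\ot Q$, so it is one of the $M_i$.

For $V\in\BB$ we have $T(V\ot M_i)=V\ot Z_i\cong Z_i^{\oplus\dim V}$. As the $Z_j$ are distinct, this gives an isomorphism of right modules
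\begin{equation}\label{eq:isotypic}
V\ot M_i\cong M_i^{\oplus\dim V}.
\end{equation}

Now let $x\in U$, and let $M$ be a simple bimodule supported on $Gx$. By \eqref{eq:isotypic}, the isotypic components of $M$ as a right module are sub-bimodules. So $M$ is a multiple of a single $M_i$. Since $M_i$ is simple in $\CC$, every subobject of $M$ in $\CC$ is a right submodule. Consequently $M$ is simple as a left module. Duality exchanges left and right modules, and $x^{-1}$ is good, so the simple left modules supported on $Gx$ have dimension $n$. Thus $M$ has dimension $1$ in $\DD$, and it is invertible.

Finally, let $Z$ be any simple object of $\CC$. By Lemma \ref{lem:count}, its support contains a product $xx'$ with $x,x'\in U$. We have $\ch_g(X_xX_{x'})=0$ for $g\neq1$, so the fiber of $X_xX_{x'}$ at $xx'$ is a positive multiple of the twisted regular character. Hence $Z$ is a summand of $X_x\ot X_{x'}$, and $Q\ot Z\ot Q$ is a summand of
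$$(Q\ot X_x\ot Q)\ot_Q(Q\ot X_{x'}\ot Q).$$
This is a sum of invertible bimodules. Every simple bimodule is a summand of some $Q\ot Z\ot Q$, which completes the proof.
\end{proof}

\subsection{The group of invertible bimodules}
Let $\Gamma'$ be the group of isomorphism classes of simple objects of $\DD$, and let $D_O\subset\Gamma'$ consist of those supported on the orbit $O$. The set $G'=D_{\{1\}}$ is a subgroup.

\begin{proposition}\label{prop:group}
There is an isomorphism $\Gamma'\to\Gamma$ which takes $D_O$ to $O\times G$ for every orbit $O$.
\end{proposition}

\begin{proof}
We first compute the double cosets of $G'$. Let $M\in D_O$. Since $\BB_Q$ has rank one, $Q\ot Q\cong Q^{\oplus n}$ as right modules, and so $Q\ot M\cong M^{\oplus n}$ in $\CC$. Therefore $\ch_g(M)=0$ for $g\neq1$. As $\dim M=n$, the class of $M$ in $\KU_G(K;m)$ is $\rho_O/|O|$.

For a simple object $Z$ supported on $O$ we have $\Hom_\DD(Q\ot Z\ot Q,M)=\Hom_\CC(Z,M)$. Hence, in $\Z\Gamma'$,
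\begin{equation}\label{eq:free}
[Q\ot Z\ot Q]=\frac{\dim Z}{|O|}\,\ul{D_O},\qquad[Q\ot\rho_O\ot Q]=n\,\ul{D_O}.
\end{equation}
Taking dimensions gives $|D_O|=n|O|$. In particular $|G'|=n$ and $|\Gamma'|=|\Gamma|$.

The algebra $B=Q\ot Q$ has class $\ul{G'}$. So $\ul{G'}\,M\,\ul{G'}=[Q\ot M\ot Q]$ is a multiple of $\ul{D_O}$, and $D_O$ is a double coset. Using $\rho_O[Q]=n\rho_O$ and \eqref{eq:rho}, we obtain
$$\ul{D_O}\;\ul{D_{O'}}=\frac1n\,[Q\ot\rho_O\rho_{O'}\ot Q]=n\sum_{O''}c_{OO'}^{O''}\,\ul{D_{O''}}.$$

The scheme on $\Gamma'/G'$ therefore has the same intersection numbers as the scheme on $K=\Gamma/G$, in which the color of $(a,b)$ is the orbit of $a^{-1}b$. The latter scheme has maximal valency $n$, and its indistinguishing number is at most $c$ by Lemma \ref{lem:count}. Since $3c(n-1)n<|K|$, Theorem \ref{thm:pon} gives a bijection $\Gamma'/G'\to K$ which matches the color $D_O$ with the color $O$. After a translation, it takes the trivial coset to $1$.

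We get an action of $\Gamma'$ on $K$ by color-preserving permutations. It is faithful, because the double coset $D_{Gy}$ has $|G'|^2$ elements. The action of $\Gamma$ is faithful for the same reason.

We claim that every color-preserving permutation belongs to $\Gamma$. After composing with an element of $\Gamma$, we may consider a permutation $\pi$ which fixes $1$ and $y$. For $x\in U$ we have $\pi(x)=g(x)$ for some $g$, and the elements $x^{-1}g^{-1}(y)$ and $x^{-1}y$ lie in the same orbit. As $x^{-1}$ is good, $g=1$. So $\pi$ fixes $U$ pointwise. For any $a$, the elements $x^{-1}a$ and $x^{-1}\pi(a)$ then lie in the same orbit for all $x\in U$. Since $|U|>c$, Lemma \ref{lem:count} forces $\pi(a)=a$, which proves the claim.

Thus $\Gamma'$ embeds in $\Gamma$, and the two groups have the same order. An element of $D_O$ moves $1$ into $O$, so it lies in $O\times G$.
\end{proof}

\subsection{The classification}
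Let $\Aut(\Gamma,G)$ be the group of automorphisms of $\Gamma$ which preserve the subgroup $G$. It acts on $H^3(\Tot(A^{*,*}))\subset H^3(\Gamma,\Tt)$.

\begin{theorem}\label{thm:rigid}
Suppose that $[K:K^g]\geq3|G|^3$ for all $g\neq1$.
\begin{enumerate}
\item Let $m\in MS_G(K)$, and let $\CC$ be a fusion category with Grothendieck ring $\KU_G(K;m)$. There are a 3-cocycle $\KK$ of $\Tot(A^{*,*})$ and a tensor equivalence $\CC\simeq Bun_G(\KK)$ such that the induced isomorphism $\KU_G(K;m)\to\KU_G(K;\phi[\KK])$ preserves supports.
\item The assignment $\KK\mapsto Bun_G(\KK)$ is a bijection from
$$H^3(\Tot(A^{*,*}))/\Aut(\Gamma,G)$$
onto the set of tensor equivalence classes of fusion categories whose Grothendieck ring is isomorphic to $\KU_G(K;m)$ for some $m\in MS_G(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Propositions \ref{prop:pointed} and \ref{prop:group}, $\DD\simeq\Vect_\Gamma^\omega$ for some $\omega$. The separable algebra $B$ has class $\ul G$. So it is a twisted group algebra, and the class of $\omega$ is trivial on $G$. Lemma \ref{lem:crossed} gives $\CC\simeq{}_B\DD_B\simeq Bun_G(\KK)$, and \eqref{eq:free} shows that supports are preserved.

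(2) Classes in the same orbit give equivalent categories, by the first part of Lemma \ref{lem:crossed}. Surjectivity follows from (1). For injectivity, we recover $(\Gamma,G,\omega)$ from the abstract fusion category $Bun_G(\KK)$.

The objects $X_x$ are the simple objects of dimension $n$. A simple object $Z$ belongs to $\Rep(G)$ if and only if $Z\ot X_x$ is a multiple of $X_x$ for every regular $x$. Indeed, if the support of such a $Z$ contained some $k\neq1$, then $kx\in Gx$ for every regular $x$. By Lemma \ref{lem:count}, applied to the inverses, this holds for at most $c$ elements, and there are more than $c$ regular elements.

For every regular $y$, the part of $X_y\ot X_y^*$ lying in $\Rep(G)$ is the algebra $\C^{Gy}\cong\C^G$. So a tensor equivalence $Bun_G(\KK)\to Bun_G(\KK')$ preserves $\Rep(G)$ and the algebra $\C^G$. By the second part of Lemma \ref{lem:crossed}, it induces an equivalence $\Vect_\Gamma^\omega\to\Vect_\Gamma^{\omega'}$ which preserves $G$. Hence $[\omega]$ and $[\omega']$ lie in the same orbit.
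\end{proof}

\begin{cor}\label{cor:rep}
Let $L$ be a finite group with an abelian normal subgroup $N$ and quotient $G=L/N$. If $[N:N^g]\geq3|G|^3$ for all $g\neq1$ in $G$, then every fusion category with the fusion rules of $\Rep(L)$ is group-theoretical.
\end{cor}

\begin{proof}
By Clifford theory, $\Rep(L)=Bun_G(\alpha,1,1)$ with $K=\widehat N$, where $\alpha$ is given by the extension class. Moreover $|K^g|=|N^g|$, so Theorem \ref{thm:rigid} applies.
\end{proof}

\begin{rem}
The bound $3|G|^3$ cannot be replaced by $|G|+1$. Let $G=\Z/2\times(\Z/19\rtimes\Z/9)$, where a generator $b$ of $\Z/9$ acts as multiplication by $7$. Inducing faithful characters of the cyclic subgroup of order $114$ gives two modules $K_1,K_2\cong\F_7^3$, on which $b^3$ acts as the scalars $2$ and $4$. In both, $G$ permutes the $342$ nonzero vectors simply transitively. So both untwisted rings are $R(G)\oplus\Z X$, with $X^2=\rho_{\{1\}}+341X$.

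Every automorphism of $G$ fixes $b^3$, so $K_1\rtimes G\not\cong K_2\rtimes G$. The group $K_i\rtimes G$ is recovered from any category of bundles over $K_i$, by means of the algebra defined by $X$. Hence no category of bundles over $K_2$ is equivalent to one over $K_1$. We do not know the optimal bound.
\end{rem}

\section{The stable categorification theorem}\label{sec:stable}

Theorem \ref{thm:rigid} reduces categorification to a comparison of two fusion rings. It remains to recover the multiplicative structure from the ring.

Let $F(G)=F_1\times F_2$, where each $F_i$ is a copy of the additive group $\F_5[G]$ with the translation action, written multiplicatively. Every subgroup of $G$ is the stabilizer of an element of $F_i$, namely of its indicator function. An element $g\neq1$ has at most $n/2$ orbits on $G$, so the subgroup that it fixes in $F(G)$ has index at least $5^n\geq3n^3$. Thus $K\times F(G)$ satisfies \eqref{eq:hyp} for every $K$. We use the same symbol for a multiplicative structure and its pullbacks along projections.

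\subsection{Restriction to subgroups}
In this subsection $(\alpha,\beta)$ is a multiplicative structure on $K$, and $(\alpha',\beta')$ is one on $K\times F(G)$. We denote their classes by $m$ and $m'$, and we suppose given a support-preserving isomorphism
$$\Phi:\KU_G(K\times F(G);m)\to\KU_G(K\times F(G);m').$$

\begin{lemma}\label{lem:psi}
For $k\in K$ and $H\subset G_k$ there is an additive map $\Psi_{k,H}$ from $\alpha_k$-characters of $H$ to $\alpha'_k$-characters of $H$, which is a degree-preserving bijection on irreducible characters. These maps commute with restriction and with transport, and for $H\subset G_k\cap G_l$
\begin{equation}\label{eq:psi}
\Psi_{kl,H}(\beta_{k,l}VV')=\beta'_{k,l}\,\Psi_{k,H}(V)\,\Psi_{l,H}(V').
\end{equation}
\end{lemma}

\begin{proof}
At each point $x\in K\times F(G)$, the map $\Phi$ gives a bijection $\Phi_x$ from the irreducible $\alpha_x$-characters of $G_x$ to the irreducible $\alpha'_x$-characters. It preserves degrees, since $\Phi$ preserves dimensions, and it commutes with transport. We extend it additively.

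For $g\in G_x$, put $\langle x,V\rangle=\Phi_x(V)(g)\,e_x$, an element of the algebra $\mathcal A'_g$ defined by $\beta'$. We omit $g$ from the notation, and all identities below hold for every $g$ that fixes the points involved. For $f\in F_1\cup F_2$ the element $u_f=\langle f,1\rangle$ is invertible.

Take $f\in F_i$ and $f'\in F_j$ with $i\neq j$, and $k,l\in K$ with $G_f\subset G_k$ and $G_{f'}\subset G_l$. If $h(kf)\,h'(lf')=klff'$, then $h$ fixes $f$ and $h'$ fixes $f'$, so that $h(kf)=kf$ and $h'(lf')=lf'$. Hence the product of two bundles supported on the orbits of $kf$ and $lf'$ has only one summand in its fiber at $klff'$. As $\Phi$ is multiplicative,
\begin{equation}\label{eq:sep}
\langle kf,V\rangle\,\langle lf',V'\rangle=\langle klff',\beta_{k,l}VV'\rangle,
\end{equation}
where characters are restricted to $G_f\cap G_{f'}$. Applying \eqref{eq:sep} in both orders shows that $u_f$ commutes with $\langle lf',V'\rangle$, and in particular with $u_{f'}$.

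Choose $f\in F_1\cup F_2$ with $G_f=H$, and define
$$\Psi_{k,H}(V)=\frac{\Phi_{kf}(V)}{\beta'_{k,f}\,\Phi_f(1)},\qquad\text{that is,}\qquad\Psi_{k,H}(V)(g)\,e_k=\langle kf,V\rangle\,u_f^{-1}.$$
Since $\Phi_f(1)$ has degree one, this is a bijection onto the irreducible $\alpha'_k$-characters. If $f'$ lies in the other factor and $G_{f'}\subset H$, then \eqref{eq:sep} gives
$$\langle kf,V\rangle\,u_{f'}=\langle kff',V\rangle=\langle kf',V\rangle\,u_f.$$
So $\langle kf,V\rangle u_f^{-1}=\langle kf',V\rangle u_{f'}^{-1}$. This shows both that $\Psi_{k,H}$ is independent of $f$ and that it commutes with restriction. It commutes with transport because the maps $\Phi_x$ and the product defined by $\beta'$ do.

Finally, take $f\in F_1$ and $f'\in F_2$, both with stabilizer $H$. Then
$$\langle kf,V\rangle u_f^{-1}\,\langle lf',V'\rangle u_{f'}^{-1}=\langle klff',\beta_{k,l}VV'\rangle\,u_{f'}^{-1}u_f^{-1}=\langle klf,\beta_{k,l}VV'\rangle\,u_f^{-1},$$
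which is \eqref{eq:psi}.
\end{proof}

By \eqref{eq:psi}, $\Psi_{1,H}$ is an automorphism of the ring $R(H)$. If $H$ is abelian, it is given by an automorphism of $\widehat H$. This automorphism preserves the kernel of restriction to each subgroup of $H$, and hence it preserves every subgroup of $\widehat H$. Such an automorphism of a finite abelian group is a power map, so
\begin{equation}\label{eq:power}
\Psi_{1,H}(\chi)=\chi^{t_H}\qquad\text{for }H\text{ abelian and }\chi\in\widehat H.
\end{equation}

\begin{lemma}\label{lem:lambda}
Let $S\subset G$ be a subgroup such that $\Psi_{1,C}$ is the identity for every cyclic $C\subset S$. There are functions $\lambda_k:S_k\to\Tt$, for $k\in K$, such that $\Psi_{k,H}(V)=\lambda_kV$ whenever $H\subset S_k$. Define a normalized 2-cocycle on $S_k$ by
$$\nu_k(g,h)=\frac{\alpha'_k(g,h)}{\alpha_k(g,h)}\,\frac{\lambda_k(gh)}{\lambda_k(g)\lambda_k(h)}.$$
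\begin{enumerate}
\item If $\alpha_k$ is a coboundary on $H\subset S_k$, then $\nu_k$ is identically $1$ on $H\times H$.
\item If $\nu_k=1$ for all $k$, then $m$ and $m'$ have the same restriction to $MS_S(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For cyclic $C\subset S_k$, the irreducible $\alpha_k$-characters of $C$ have degree one and form a torsor over $\widehat C$. By \eqref{eq:psi} with $l=1$, the map $\Psi_{k,C}$ commutes with the action of $\widehat C$. So it is multiplication by a function $\lambda_{k,C}$. Put $\lambda_k(g)=\lambda_{k,\langle g\rangle}(g)$. Compatibility with restriction gives $\Psi_{k,H}(V)=\lambda_kV$ for all $H$ and $V$.

(1) There is an $\alpha_k$-character $V$ of $H$ of degree one, and $\lambda_kV$ is an $\alpha'_k$-character of degree one. This says that $\nu_k=1$ on $H\times H$.

(2) Each $\lambda_k$ is an $(\alpha'_k/\alpha_k)$-character of $S_k$ of degree one, and the family is compatible with transport. So the $\lambda_k$ are the fibers of an $(\alpha'/\alpha)$-twisted $S$-equivariant line bundle over $K$. Choosing a unit vector in each fiber gives a cochain $\chi$ with $\delta_S\chi=\alpha'/\alpha$ and $\chi[g||k]=\lambda_k(g)$ for $g\in S_k$. It is normalized because $\lambda_1=1$.

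Applying \eqref{eq:psi} to cyclic subgroups gives $\lambda_{kl}\beta_{k,l}=\beta'_{k,l}\lambda_k\lambda_l$. Hence the $\delta_S$-cocycle $\beta/(\beta'\delta_K\chi)$ is trivial on all stabilizers. It is therefore of the form $\delta_S\kappa$ with $\kappa$ normalized, and the two structures are equivalent.
\end{proof}

\subsection{The complete obstruction}
Put
$$e=(n^2)!,\qquad P=\mathfrak S_{n^2}\times\Z/e,\qquad\widetilde G=G\times P,\qquad F=F(\widetilde G),$$
and let $P$ act trivially on $K$.

\begin{theorem}\label{thm:stable}
Let a finite group $G$ act on a finite group $K$, and let $m\in MS_G(K)$. The following are equivalent.
\begin{enumerate}
\item The class $m$ lies in the image of $\phi:H^3(\Tot(A^{*,*}))\to MS_G(K)$.
\item The ring $\KU_{G\times P}(K\times F;m)$ is the Grothendieck ring of a fusion category.
\end{enumerate}
\end{theorem}

\begin{proof}
If $m=\phi[\KK]$, then the bundles for the pullback of $\KK$ categorify the ring in (2).

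Conversely, assume (2). By Theorem \ref{thm:rigid}, there are a 3-cocycle $\KK'=(\alpha',\beta',\theta')$ for the action of $\widetilde G$ on $K\times F$ and a support-preserving isomorphism $\Phi$ onto the ring of $m'=\phi[\KK']$. We use Lemmas \ref{lem:psi} and \ref{lem:lambda} for the group $\widetilde G$.

The subgroup $\Z/e$ is central, and $e$ is the exponent of $\widetilde G$. Apply \eqref{eq:power} to the abelian subgroups $\langle g\rangle\cdot\Z/e$, and restrict to $\Z/e$. We find a single integer $t$, prime to $e$, such that $\Psi_{1,C}(\chi)=\chi^t$ for all cyclic $C\subset\widetilde G$.

We may choose $\KK'$ with values in roots of unity. A field automorphism $\sigma$ of $\C$ then takes $\KK'$ to another 3-cocycle, and it induces a support-preserving isomorphism between the two rings. Replacing $\Phi$ by its composite with this isomorphism replaces $\Psi$ by $\sigma\circ\Psi$. We may thus assume that $t=1$, and apply Lemma \ref{lem:lambda} with $S=\widetilde G$.

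Fix $k\in K$, so that $\widetilde G_k=G_k\times P$. The cocycle $\alpha_k$ is inflated from $G_k$. For $g\in\widetilde G_k$, the image of $\langle g\rangle P$ in $G_k$ is cyclic, so $\alpha_k$ is a coboundary on $\langle g\rangle P$. Hence
$$\nu_k(g,\pi)=\nu_k(\pi,g)=1\qquad\text{for all }\pi\in P.$$
The cocycle identity now gives $\nu_k(g,h\pi)=\nu_k(g,h)=\nu_k(\pi g,h)$. That is, the function $\nu_k$ is inflated from $G_k$.

The class of $\alpha_k$ in $H^2(G_k,\Tt)$ is killed by $n$. So there is a central extension $q:L\to G_k$ with kernel $\Z/n$ on which $\alpha_k$ becomes a coboundary. As $|L|\leq n^2$, there is an embedding $j:L\to P$. The subgroup
$$H=\{(q(a),j(a)):a\in L\}\subset G_k\times P$$
maps onto $G_k$, and $\alpha_k$ is a coboundary on it. So $\nu_k$ is trivial on $H\times H$. Being inflated from $G_k$, it is trivial everywhere.

By Lemma \ref{lem:lambda}, $m$ and $m'$ agree in $MS_{\widetilde G}(K)$. Restricting $\KK'$ to $G$ and $K$ gives a 3-cocycle whose image under $\phi$ is $m$.
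\end{proof}

The same argument gives some information when $G$ is not enlarged.

\begin{proposition}\label{prop:cyclic}
If $\KU_G(K\times F(G);m)$ is categorifiable, then the restriction of $m$ to $MS_C(K)$ lies in the image of $\phi$ for every cyclic subgroup $C\subset G$. In particular, for cyclic $G$, Theorem \ref{thm:stable} holds with $P=1$ and $F=F(G)$.
\end{proposition}

\begin{proof}
Take $\KK'$ and $\Phi$ from Theorem \ref{thm:rigid}. By \eqref{eq:power} and a field automorphism, we may assume that $\Psi_{1,C}$ is the identity. The same then holds for the subgroups of $C$, and Lemma \ref{lem:lambda} applies with $S=C$. Each $\alpha_k$ is a coboundary on the cyclic group $C_k$, so all the $\nu_k$ are trivial.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Non-categorifiable rings for every group}

\begin{proposition}\label{prop:every}
For every nontrivial finite group $G$, there are a finite group on which $G$ acts and a multiplicative structure on it whose ring is not categorifiable.
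\end{proposition}

\begin{proof}
Choose a subgroup $C=\langle s\rangle$ of prime order $p$. Let it act on
$$K_0=\langle a\rangle\times\langle y\rangle\cong\Z/p^3\times\Z/p,\qquad s(a)=a^{1+p^2},\quad s(y)=y.$$
The fixed subgroup is $\langle x\rangle\times\langle y\rangle$ with $x=a^p$, and all other stabilizers are trivial. Let $\zeta$ be a primitive $p$-th root of unity. The characters given by $\beta_{x^iy^j,\,x^{i'}y^{j'}}(s)=\zeta^{ij'}$ define a class $m_0\in MS_C(K_0)$ with $\beta_{x,y}(s)/\beta_{y,x}(s)=\zeta$. This ratio depends only on the class of a multiplicative structure.

For a class $\phi[\omega]$, formula \eqref{eq:AW} shows that the ratio is the value of $\omega$ on the Pontryagin product $s\wedge x\wedge y\in H_3(K_0\rtimes C,\Z)$. Now $K_0\rtimes C=M\times\langle y\rangle$ with $M=\langle a\rangle\rtimes C$. The Lyndon--Hochschild--Serre spectral sequence gives $H_2(M,\Z)=0$, because every fixed element of $\langle a\rangle$ is a norm and so $H_1(C,\langle a\rangle)=0$. Hence $s\wedge x=0$, and the ratio is $1$. It follows that $m_0\notin\mathrm{im}(\phi)$.

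Let $K=\prod_{G/C}K_0$ be the coinduced $G$-group. Let $i:K_0\to K$ and $\mathrm{pr}:K\to K_0$ be the $C$-equivariant inclusion and projection for the factor indexed by the trivial coset. For $H\subset G$, the group $MS_H(K)$ is the kernel of the connecting map
$$\mathbb H^3\big(H,\ C^1(K,\Tt)\to C^2(K,\Tt)\big)\to H^1\big(H,C^3(K,\Tt)\big),$$
where $C^q$ denotes normalized cochains, placed in degree $q$. So these groups have transfer maps, which are natural in $K$ and satisfy the double coset formula.

Put $m=\mathrm{cor}_C^G(\mathrm{pr}^*m_0)$. In the double coset formula for $\mathrm{res}_C\,m$, each term other than $\mathrm{pr}^*m_0$ is the transfer of a class pulled back from a different factor of $K$. Such a term is killed by $i^*$. Hence $i^*\mathrm{res}_C\,m=m_0$, and $\mathrm{res}_C\,m\notin\mathrm{im}(\phi)$. By Proposition \ref{prop:cyclic}, the ring $\KU_G(K\times F(G);m)$ is not categorifiable.
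\end{proof}

\subsection{The need for both stabilizations}

\begin{proposition}\label{prop:sharp}
Let $p\geq5$ be prime and $G=(\Z/p)^2$. There are a finite $G$-module $K$ and a class $m\in MS_G(K)$ outside the image of $\phi$, such that $\KU_G(K;m)$ is the representation ring of a finite group. Moreover, $\KU_G(K\times F;m)$ is categorifiable for every finite $G$-group $F$, and $\KU_{G\times P}(K;m)$ is categorifiable for every finite group $P$.
\end{proposition}

\begin{proof}
\emph{The module.} Write $G=\mathcal F/\mathcal R$ with $\mathcal F$ free on $a,b$, and let $M=\mathcal R/[\mathcal R,\mathcal R]$ be the relation module. The exact sequence
$$0\to M\to\Z[G]^2\to\Z[G]\to\Z\to0$$
gives isomorphisms $\hat H^i(H,M)\cong\hat H^{i-2}(H,\Z)$ in Tate cohomology, for all $H\subset G$ \cite{Brown}. Put $K=\Hom(M,\mu_{p^2})$, where $\mu_r\subset\Tt$ is the subgroup of order $r$. Then $\widehat K=M/p^2M$. Since $H^2(G,M)\cong\Z/p^2$ and $H^3(G,M)=0$, the group $H^2(G,\widehat K)$ is cyclic.

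Let $\alpha$ be a cocycle for the extension $\mathcal F/[\mathcal R,\mathcal R]\mathcal R^{p^2}$ of $G$ by $\widehat K$. Then $\KK=(\alpha,1,1)$ is a 3-cocycle, and $Bun_G(\KK)$ is the representation category of that extension. The formula $\epsilon(k)=k([a,b])$ defines a homomorphism $\epsilon:K^G\to\mu_p$. If $\epsilon(k)\neq1$, then $\alpha_k$ is nondegenerate on $G$, so the unique irreducible $\alpha_k$-character vanishes away from $1$.

The map from $\mathcal F$ onto the Heisenberg group of order $p^3$ restricts to an element $z\in K^G$ with $z^p=1$ and $\epsilon(z)\neq1$. Let $L\subset G$ have order $p$. The module of coinvariants $M_L$ is torsion free, because $\hat H^{-1}(L,M)\cong H_2(L,\Z)=0$. So $K^L=\Hom(M_L,\mu_{p^2})$ is a free $\Z/p^2$-module, and $z$ is a $p$-th power in $K^L$.

\emph{A family of structures.} Let $\eta:G\to\Z/p$ be a function whose restriction to every cyclic subgroup is a homomorphism. These functions form a vector space of dimension $p+1$. Define
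$$\lambda_k(g)=\epsilon(k)^{\eta(g)}\ \text{ for }k\in K^G,\qquad\lambda_k=1\ \text{ for }k\notin K^G,$$
and put $\beta^\eta_{k,l}=\lambda_k\lambda_l/\lambda_{kl}$ on $G_k\cap G_l$. This function is $1$ if $k,l\in K^G$. Otherwise $G_k\cap G_l$ is cyclic, and it is a character. So we obtain a homomorphism $\eta\mapsto m_\eta=[1\oplus\beta^\eta]\in MS_G(K)$.

Suppose that $m_\eta=0$, so that $\beta^\eta_{k,l}=\chi_k\chi_l/\chi_{kl}$ for characters $\chi_k\in\widehat{G_k}$. For $g\neq1$, the map $k\mapsto\lambda_k(g)/\chi_k(g)$ is a homomorphism $K^g\to\mu_p$, so it kills $z$. Thus $\epsilon(z)^{\eta}=\chi_z$, and $\eta$ is a homomorphism. The classes $m_\eta$ therefore form an elementary abelian group of rank at least $p-1$.

\emph{Comparison with the image of $\phi$.} Let $t\in\Z_p^\times$ have order $p-1$, and consider the automorphism $\tau(k)=k^t$ of the $G$-module $K$. We have $\tau^*m_\eta=t\,m_\eta$. The $p$-group $H^3(\Tot(A^{*,*}))$ is a direct sum of eigenspaces for $\tau^*$, and it is filtered by subquotients of
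$$H^2(G,\widehat K),\qquad H^1(G,H^2(K,\Tt)),\qquad H^3(K,\Tt)^G.$$
By the K\"unneth theorem, the only eigenvalues on the last two groups are $t^2$ and $t^3$. These differ from $t$ modulo $p$, since $p\geq5$. So the eigenspace for $t$ is a subquotient of $H^2(G,\widehat K)$, and it is cyclic. As $\phi$ commutes with $\tau^*$, the classes $m_\eta$ in $\mathrm{im}(\phi)$ lie in a cyclic group. Hence we can choose $\eta$ with $m_\eta\notin\mathrm{im}(\phi)$. Then $m=\phi[\KK]+m_\eta$ is not in $\mathrm{im}(\phi)$ either.

\emph{The rings.} Let $F$ be any finite $G$-group. At each point $(k,f)\in K\times F$, multiply characters by $\lambda_k$. This permutes the irreducible $\alpha_k$-characters of the stabilizer. Indeed, if the stabilizer is cyclic, then $\lambda_k$ is a character of it. If the stabilizer is $G$, then either $\lambda_k=1$, or the only irreducible character vanishes away from $1$.

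Since $\lambda_{kl}\beta^\eta_{k,l}=\lambda_k\lambda_l$, we obtain an isomorphism of fusion rings
$$\KU_G(K\times F;m)\cong\KU_G(K\times F;\phi[\KK]),$$
and the right side is categorifiable. For $F=1$ it is the Grothendieck ring of $Bun_G(\KK)$. Finally, $\KU_{G\times P}(K;m)=\KU_G(K;m)\ot R(P)$ is categorified by $Bun_G(\KK)\boxtimes\Rep(P)$.
\end{proof}

\subsection{Frobenius groups acting on themselves}\label{sub:frob}
Let $G=N\rtimes W$, where $N$ is abelian and $W$ is a cyclic group of order $r>1$ acting freely on $N\setminus\{1\}$. Let $G$ act on itself by conjugation, and let $m=[1\oplus\beta]\in MS_G(G)$. The simple $N$-equivariant bundles over $N$ form a group $\widetilde N=N\times\widehat N$, with product
$$(x,\chi)(y,\chi')=(xy,\ \chi\chi'\beta_{x,y}|_N).$$
The group $W$ acts on $\widetilde N$ by automorphisms, freely away from the identity.

The ring $\KU_G(G;m)$ is faithfully graded by $G/N=W$. Its neutral component has a basis consisting of $\widehat W$ and one element for each nontrivial $W$-orbit in $\widetilde N$. Restriction from $G$ to $N$ takes the latter elements to the orbit sums in $\Z\widetilde N$. They are fixed by multiplication by $\widehat W$, so their products are determined by these restrictions. Hence the neutral component is the untwisted ring $\KU_W(\widetilde N;0)$.

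Each of the other components is supported on a single conjugacy class, with centralizer $W$. It has $r$ basis elements of dimension $|N|$, which $\widehat W$ permutes simply transitively.

\begin{lemma}\label{lem:frob}
Suppose that $|N|^2\geq3r^3$. If $\CC=\bigoplus_{u\in W}\CC_u$ is a fusion category with Grothendieck ring $\KU_G(G;m)$, then $\CC_1\simeq\Rep(\widetilde N\rtimes W)$.
\end{lemma}

\begin{proof}
The action of $W$ on $\widetilde N$ satisfies \eqref{eq:hyp}. By Propositions \ref{prop:pointed} and \ref{prop:group}, there is an algebra $Q=\bigoplus_{\chi\in\widehat W}\chi$ in $\CC_1$ whose category of bimodules in $\CC_1$ is $\DD=\Vect^\omega_{\widetilde N\rtimes W}$.

Take $u\neq1$. For simple objects $Z,Z'\in\CC_u$ we have
$$\Hom_Q(Q\ot Z,Q\ot Z')=\Hom(Z,Q\ot Z')=\C.$$
So the left $Q$-modules in $\CC_u$ form a $\DD$-module category of rank one. The dual of $\DD$ with respect to it is therefore $\Rep(\widetilde N\rtimes W)$. By Morita invariance, this is also the dual of $\CC_1$ with respect to $\CC_u$. On the other hand, $\CC_u$ is an invertible $\CC_1$-bimodule category \cite[Theorem 6.1]{ENO}, so that dual is $\CC_1$ with the opposite tensor product.
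\end{proof}

\begin{proposition}\label{prop:adjoint}
Let $p\equiv1\pmod 3$ be prime, and let $G=\F_p^2\rtimes\Z/3$, where $\Z/3$ acts by scalar cube roots of unity. For the conjugation action, there is $m\in MS_G(G)$ such that $\KU_G(G;m)$ is not categorifiable. In particular $\phi$ is not surjective.
\end{proposition}

\begin{proof}
Write $N=\F_p^2$ additively, and let $\zeta$ be a primitive $p$-th root of unity. For $x,y\in N\setminus\{0\}$ we have $G_x\cap G_y=N$, and we put
$$\beta_{x,y}(a)=\zeta^{a_1x_1y_2}\qquad(a\in N).$$
Let all the other $\beta_{x,y}$ be trivial. This family is invariant, because the exponent is homogeneous of degree $3$.

We check \eqref{eq:assoc} at an element $g\neq1$. If $g\in N$, then its centralizer is $N$, and the identity follows from bilinearity in $(x,y)$. If $g\notin N$, then its centralizer meets $N$ trivially, and all the terms are $1$. So the family defines a class $m=[1\oplus\beta]$.

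Let $v_1,v_2$ be the standard basis of $N$, and let $O_i\subset\widetilde N$ be the orbit of $(v_i,1)$. The product $\ul{O_1}\,\ul{O_2}$ contains $(v_1+v_2,\beta_{v_1,v_2})$, whose second coordinate is nontrivial. Every element in $\ul{O_2}\,\ul{O_1}$ has trivial second coordinate. Thus the neutral component of $\KU_G(G;m)$ is not commutative. Since $p^4\geq81$, Lemma \ref{lem:frob} shows that there is no categorification.
\end{proof}

\section{Appendix: Twisted Drinfeld Doubles and Hopf algebras}

A quasi-isomorphism in the sense of \cite[Section 7]{GGU} induces an isomorphism of fusion rings. The following result therefore shows that a Twisted Drinfeld Double need not be quasi-isomorphic to a Hopf algebra. We write $D_k$ for the dihedral group of order $2k$.

\begin{proposition}\label{prop:hopf}
Let $p\geq5$ be prime, and let $w\in H^3(D_p,\Tt)$ have nontrivial restriction to $N=\Z/p$. No semisimple Hopf algebra has the fusion rules of $D^w(D_p)$.
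\end{proposition}

\begin{proof}
All subgroups of a dihedral group $D_k$ with $k$ odd have trivial Schur multiplier. So the fusion ring of $D^w(D_p)$ is of the kind considered in Section \ref{sub:frob}, with $r=2$. The group $\widetilde N$ is the group of simple modules of $D^w(N)$, which is cyclic of order $p^2$ \cite{MN}. Hence $\widetilde N\rtimes W$ is the dihedral group $L=D_{p^2}$.

Let $H$ be a semisimple Hopf algebra with these fusion rules. The $\Z/2$-grading of $\Rep(H)$ gives a decomposition of algebras $H=H_0\times H_1$, in which $H_0$ is a Hopf algebra quotient and the simple $H_1$-modules have dimension $p$. Since $p^2\geq24$, Lemma \ref{lem:frob} gives $\Rep(H_0)\simeq\Rep(L)$.

Fiber functors on $\Rep(L)$ correspond to subgroups with a nondegenerate 2-cocycle \cite[Corollary 7.12.24]{EGNO}. Only the trivial subgroup has one, so $H_0\cong\C L$ as Hopf algebras.

The bijection $a\ot b\mapsto ab_{(1)}\ot b_{(2)}$ of $H\ot H$ restricts to a bijection $H_1\ot H_1\to H_1\ot H_0$. So $H_1$ is a Galois object over $\C L$, that is, a twisted group algebra of $L$. As $H^2(L,\Tt)=0$, the algebra $H_1$ has a module of dimension one. This is a contradiction.
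\end{proof}

\begin{thebibliography}{99}

\bibitem{Brown} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Mathematical Surveys and Monographs 205, Amer. Math. Soc., 2015.

\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. 1 (2010), 209--273.

\bibitem{GGU} C. Galindo, I. Guti\'errez and B. Uribe, \emph{Multiplicative structures on the twisted equivariant K-theory of finite groups}, arXiv:1306.6100.

\bibitem{GNN} S. Gelaki, D. Naidu and D. Nikshych, \emph{Centers of graded fusion categories}, Algebra Number Theory 3 (2009), 959--990.

\bibitem{Izumi} M. Izumi, \emph{Group-subgroup subfactors revisited}, arXiv:2304.07565.

\bibitem{MN} G. Mason and S.-H. Ng, \emph{Group cohomology and gauge equivalence of some twisted quantum doubles}, Trans. Amer. Math. Soc. 353 (2001), 3465--3509.

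\bibitem{MP} M. Muzychuk and I. Ponomarenko, \emph{On pseudocyclic association schemes}, arXiv:0910.0682.

\bibitem{NR} D. Naidu and E. C. Rowell, \emph{A finiteness property for braided fusion categories}, arXiv:0903.4157.

\bibitem{Nik} D. Nikshych, \emph{Non-group-theoretical semisimple Hopf algebras from group actions on fusion categories}, Selecta Math. (N.S.) 14 (2008), 145--161.

\bibitem{Ost} V. Ostrik, \emph{Module categories, weak Hopf algebras and modular invariants}, Transform. Groups 8 (2003), 177--206.

\bibitem{Pon} I. Ponomarenko, \emph{On the separability of cyclotomic schemes over finite field}, arXiv:2006.13592.

\bibitem{Tam} D. Tambara, \emph{Invariants and semi-direct products for finite group actions on tensor categories}, J. Math. Soc. Japan 53 (2001), 429--456.

\end{thebibliography}

\end{document}
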